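\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\supp}{{\rm supp}}
\newcommand{\spec}{{\rm spec}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cI}{{\cal I}}

\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}

\begin{document}

\title{Transference in Spaces of Measures by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The transference method of Calder\'on \cite{cal} and of Coifman and Weiss
\cite{cw} turns an inequality for convolution on a group into an inequality
for the representations of that group. One truncates an orbit, applies the
given inequality, and uses amenability to make the truncation error small.
Asmar, Montgomery-Smith and Saeki \cite{amss} proved a transference theorem
for spaces of measures, in which the given inequality is assumed only for
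functions with spectrum in a set $S$. From it they derived the extensions of
the F.\ and M.\ Riesz Theorem due to Bochner, de Leeuw and Glicksberg
\cite{dlg}, and Forelli \cite{forelli}.

Our aim is to give a simpler proof of their theorem. The obstacle to the
classical argument, as pointed out in \cite{amss}, is that truncation destroys
the condition on the spectrum. We avoid it by removing that condition before
truncating. If $b$ is an integrable function with spectrum in $S$, then so is
$b*f$, whatever the integrable function $f$ may be. So the hypothesis gives
$$\|(\nu*b)*f\|_1\leq\|b*f\|_1\qquad\mbox{for {\em all}\ } f\in L^1 .$$
Calder\'on's argument applies directly to this comparison of two kernels.
It then remains to choose $b$ so that it acts as the identity on the measure
at hand.

We follow the terminology of \cite{amss}. Let $G$ be a locally compact abelian
group, $\Gamma$ its dual group, written additively, and $M(G)\supset L^1(G)$
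the algebra of complex regular Borel measures on $G$. Essential suprema over
$G$ disregard locally null sets, so that they give the norm of
$L^\infty(G)=L^1(G)^*$. Let $M(\Sigma)$ be the space of complex measures on a
measurable space $(\Omega,\Sigma)$, normed by total variation. We consider a
representation $T=(T_t)_{t\in G}$ of $G$ by isomorphisms of $M(\Sigma)$, with
\begin{equation}
\|T_t\|\leq c\qquad(t\in G).
\label{bounded}
\end{equation}
No continuity in $t$ is assumed. A measure $\mu\in M(\Sigma)$ is
{\em weakly measurable} if each of its paths
$$\mu_E(t)=T_t\mu(E)\qquad(E\in\Sigma)$$
is a Borel function on $G$. For such $\mu$, and for $\sigma\in M(G)$, the
formula
$$(\sigma*_T\mu)(E)=\int_G\mu_E(-s)\,d\sigma(s)$$
defines a measure, by dominated convergence.

\begin{defin}
A representation satisfying (\ref{bounded}) is sup path attaining, with
constant $C$, if every weakly measurable $\mu$ satisfies
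\begin{equation}
T_t(\sigma*_T\mu)=\sigma*_T(T_t\mu)\qquad(t\in G,\ \sigma\in M(G))
\label{commute}
\end{equation}
and
\begin{equation}
\|\mu\|\leq C\sup_h\ {\rm ess\ sup}_{t\in G}
\left|\int_\Omega h\,d(T_t\mu)\right|,
\label{suppath}
\end{equation}
where $h$ ranges over the measurable functions on $\Omega$ with $|h|\leq1$.
\end{defin}

For weakly measurable $\mu$, put $\cI(\mu)=\{f\in L^1(G): f*_T\mu=0\}$. The
{\em spectrum} $\spec_T(\mu)$ is the closed set of common zeros of the
transforms $\widehat f$, $f\in\cI(\mu)$. For $S\subset\Gamma$, we write
$L^1_S(G)$ for the ideal of those $f\in L^1(G)$ whose transforms vanish off
$S$.

\begin{defin}
We call $S\subset\Gamma$ a $\cT$-set if for every compact $K\subset S$ and
every neighborhood $U$ of $0$ in $\Gamma$ there is a nonempty open
$W\subset U$ with $W+K\subset S$.
\end{defin}

Open sets have this property, and so does $[0,\infty)\subset\R$. We can now
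state the theorem.

\begin{thm}
Let $T$ be sup path attaining, let $S\subset\Gamma$ be a $\cT$-set, and let
$\nu\in M(G)$ satisfy
\begin{equation}
\|\nu*f\|_1\leq\|f\|_1\qquad(f\in L^1_S(G)).
\label{hyp}
\end{equation}
If $\mu$ is weakly measurable and $\spec_T(\mu)\subset S$, then
$$\|\nu*_T\mu\|\leq c^2C\|\mu\|.$$
\label{main}
\end{thm}

This is Theorem 1.6 of \cite{amss}, where the constant is $c^3C$. Since $T_0$
is the identity, $c\geq1$ unless $M(\Sigma)=\{0\}$, and so the statement above
contains the original one. The factor $c$ is saved by bookkeeping; our point
is the method.

The only earlier proof that we know is the one in \cite{amss}; the sequel
\cite{decomp} quotes the result from there. In that proof the truncated orbit
must itself have spectrum in $S$. This calls for a cutoff with small Fourier
support, and for results on the spectra of bounded functions, of products and
of convolutions. The hypothesis is then lifted to $L^1(G,M(\Sigma))$, and the
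cutoff is removed by a computation with measure-valued integrals along norm
continuous orbits. None of these steps occurs below. Our cutoff is subject to
no spectral condition, all our integrals are scalar, and the spectrum is used
once, to see that a kernel fixes a measure.

Three ideas are retained from \cite{amss}: summing over finite partitions of
$\Omega$, smoothing $\mu$ by a kernel with compactly supported transform, and
perturbing $\nu$ by a character close to $0$. The averaging in Lemma
\ref{compare} is that of \cite{cal,cw}. Its use for norms defined by
convolution operators has a precedent in the work of Carro and Soria \cite{cs}
on Hardy and Sobolev spaces; see also \cite{ergodic} for transference in
$H^1$. What we add is the reduction of Theorem \ref{main} to a comparison of
two kernels.

\section{Paths of Weakly Measurable Measures}

From now on $T$ is sup path attaining and $\mu$ is weakly measurable. For a
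finite measurable partition $P$ of $\Omega$ and $\eta\in M(\Sigma)$, write
$\|\eta\|_P=\sum_{E\in P}|\eta(E)|$. This quantity increases when $P$ is
refined, and its supremum over $P$ is $\|\eta\|$. By (\ref{bounded}),
\begin{equation}
\sum_{E\in P}|\mu_E(t)|\leq c\|\mu\|\qquad(t\in G).
\label{pathsum}
\end{equation}
Evaluated at a set $E$, condition (\ref{commute}) says that $*_T$ acts on
paths as ordinary convolution:
\begin{equation}
T_t(\sigma*_T\mu)(E)=\int_G\mu_E(t-s)\,d\sigma(s)=(\sigma*\mu_E)(t).
\label{path}
\end{equation}
Hence, by Fubini's Theorem for regular measures, $\sigma*_T\mu$ is weakly
measurable and $\tau*_T(\sigma*_T\mu)=(\tau*\sigma)*_T\mu$ for
$\tau\in M(G)$. Also, (\ref{pathsum}) and (\ref{path}) give
\begin{equation}
\|T_t(\sigma*_T\mu)\|\leq c\|\sigma\|\,\|\mu\|\qquad(t\in G).
\label{norm}
\end{equation}
In particular, $\cI(\mu)$ is a closed ideal of $L^1(G)$. These elementary
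properties go back to \cite{ams}.

We will use (\ref{suppath}) only in the following form, which is a variant of
\cite[Lemma 3.2(c)]{amss}.

\begin{lemma}
Suppose that $\|k*_T\mu\|\leq B\|k\|_1$ for every $k\in L^1(G)$ whose
transform has compact support. Then $\|\mu\|\leq CB$.
\label{smooth}
\end{lemma}

\noindent{\bf Proof.}
Let $h$ be measurable with $|h|\leq1$, and put
$\psi(t)=\int_\Omega h\,d(T_{-t}\mu)$. For $k\in L^1(G)$,
$$\int_Gk(t)\psi(t)\,dt=\int_\Omega h\,d(k*_T\mu).$$
Indeed, this is the definition of $k*_T\mu$ when $h$ is an indicator function,
and it extends by linearity and uniform approximation. So
$|\int_G k\psi\,dt|\leq B\|k\|_1$ whenever $\widehat k$ has compact support.
Such $k$ are dense in $L^1(G)$ \cite[Theorem 2.6.6]{rudin}. Hence
$\|\psi\|_\infty\leq B$, and (\ref{suppath}) gives the result.

\section{Proof of the Main Theorem}

We need three textbook facts about $L^1(G)$.

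\begin{itemize}
\item[(A)] If $K\subset O\subset\Gamma$, with $K$ compact and $O$ open, there
is $b\in L^1(G)$ such that $\widehat b=1$ on a neighborhood of $K$ and
$\widehat b=0$ off $O$ \cite[Section 2.6]{rudin}.

\item[(B)] (Wiener.) A closed ideal of $L^1(G)$ contains every $f\in L^1(G)$
such that $\supp(\widehat f)$ is compact and disjoint from the zero set of the
ideal \cite[Section 7.2]{rudin}.

\item[(C)] (Amenability.) Given $u\in L^1(G)$ and $\epsilon>0$, there is a
continuous $w\geq0$ with compact support such that $\int_Gw\,dt=1$ and
$\int_G|u(s)|\,\|w(\cdot-s)-w\|_1\,ds<\epsilon$ \cite[Chapter 8]{reiter}.
\end{itemize}

For abelian groups, (C) is immediate from Plancherel's Theorem. If
$\|v\|_2=1$ and $\widehat v$ vanishes off a neighborhood $V$ of $0$, then
$p=|v|^2$ satisfies $\|p(\cdot-s)-p\|_1\leq2\sup_{\chi\in V}|\chi(s)-1|$. This
bound tends to $0$ uniformly on compact sets as $V$ shrinks, so one takes $V$
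small and $w$ close to $p$ in $L^1(G)$.

The next lemma is Calder\'on's argument, with a kernel on each side of the
inequality. It makes no assumption on spectra.

\begin{lemma}
Let $a,b\in L^1(G)$, and suppose that $\|a*f\|_1\leq\|b*f\|_1$ for all
$f\in L^1(G)$. Then every weakly measurable $\mu$ satisfies
$$\|a*_T\mu\|\leq c\,\sup_{t\in G}\|T_t(b*_T\mu)\|.$$
\label{compare}
\end{lemma}

\noindent{\bf Proof.}
Put $\alpha=\|a*_T\mu\|/c$ and $\beta=\sup_t\|T_t(b*_T\mu)\|$. We must show
that $\alpha\leq\beta$. Fix $\epsilon>0$, and take $w$ from (C) with
$u=|a|+|b|$.

By (\ref{bounded}), we have $\|T_t(a*_T\mu)\|\geq\alpha$ for every $t$. So the
sets
$$O_P=\{t\in G:\ \|T_t(a*_T\mu)\|_P>\alpha-\epsilon\}$$
cover $G$. They are open by (\ref{path}), since each $a*\mu_E$ is continuous,
being the convolution of an integrable function with a bounded one. Finitely
many of them cover $\supp(w)$. Passing to a common refinement, we obtain one
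partition $P$ with $\supp(w)\subset O_P$.

For $E\in P$,
$$\bigl(a*(w\mu_E)\bigr)(t)-w(t)\,(a*\mu_E)(t)
=\int_Ga(s)\bigl(w(t-s)-w(t)\bigr)\mu_E(t-s)\,ds .$$
Take absolute values, sum over $E$ using (\ref{pathsum}), and integrate in
$t$. By the choice of $w$,
$$\sum_{E\in P}\|a*(w\mu_E)-w\,(a*\mu_E)\|_1\leq\epsilon c\|\mu\|,$$
and the same holds with $b$ in place of $a$. The hypothesis, applied to each
$f=w\mu_E$, therefore gives
$$\sum_{E\in P}\|w\,(a*\mu_E)\|_1\leq
\sum_{E\in P}\|w\,(b*\mu_E)\|_1+2\epsilon c\|\mu\|.$$
By (\ref{path}), the sum on the left is
$\int_Gw(t)\|T_t(a*_T\mu)\|_P\,dt\geq\alpha-\epsilon$, and the sum on the
right is $\int_Gw(t)\|T_t(b*_T\mu)\|_P\,dt\leq\beta$. Now let
$\epsilon\to0$.

\bigskip

\noindent{\bf Proof of Theorem \ref{main}.}
Fix $k\in L^1(G)$ with $\widehat k$ of compact support, and put
$\lambda=k*_T\mu$. Since $k*_T(\nu*_T\mu)=\nu*_T\lambda$, Lemma \ref{smooth},
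applied to $\nu*_T\mu$, reduces the theorem to the estimate
\begin{equation}
\|\nu*_T\lambda\|\leq c^2\|k\|_1\|\mu\|.
\label{goal}
\end{equation}

The set $K=\supp(\widehat k)\cap\spec_T(\mu)$ is a compact subset of $S$. Let
$W$ be a nonempty open set with $W+K\subset S$, and let $\gamma\in W$. The
open set $W+K-\gamma$ contains $K$ and is contained in $S-\gamma$. So (A)
provides $b\in L^1(G)$ such that $\widehat b=1$ near $K$ and
$\gamma b\in L^1_S(G)$. The support of $\widehat k(1-\widehat b)$ is compact
and misses $\spec_T(\mu)$. By (B), $k-b*k\in\cI(\mu)$; that is,
$$b*_T\lambda=\lambda.$$

Put $a=(\overline\gamma\nu)*b$. For every $f\in L^1(G)$, the function
$\gamma\,(b*f)=(\gamma b)*(\gamma f)$ lies in $L^1_S(G)$, and so (\ref{hyp})
gives
$$\|a*f\|_1=\|\nu*(\gamma\,(b*f))\|_1\leq\|b*f\|_1 .$$
Applying Lemma \ref{compare} to $\lambda$, and then (\ref{norm}), we obtain
$$\|(\overline\gamma\nu)*_T\lambda\|=\|a*_T\lambda\|
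\leq c\,\sup_{t\in G}\|T_t\lambda\|\leq c^2\|k\|_1\|\mu\|.$$

Because $S$ is a $\cT$-set, $\gamma$ can be taken in any neighborhood of $0$.
As $\gamma\to0$ we have $\gamma(t)\to1$ uniformly on compact sets, and so
$\|\overline\gamma\nu-\nu\|\to0$ by the regularity of $\nu$. In view of
(\ref{norm}), this proves (\ref{goal}), and with it the theorem.

\section{An Application to Analytic Measures}

We close with the decomposition from which the theorems of F.\ and M.\ Riesz
type are deduced in \cite{amss}. Here $G=\R$, $S=[0,\infty)$ and
$L^1_S(\R)=H^1(\R)$. Convergence is proved as in \cite{amss}. To identify the
sum we use Lemma \ref{smooth}, in place of almost everywhere convergence in
$H^\infty(\R)$.

\begin{thm}
Let $A>0$, and let $u_0,u_1,\ldots\in L^1(\R)$ have the following
properties:\\
(i) $\|\sum_{n=0}^N\epsilon_nu_n*f\|_1\leq A\|f\|_1$ for all $f\in H^1(\R)$,
all $N$, and all $\epsilon_n=\pm1$;\\
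(ii) for each $R>0$, $\sum_{n=0}^N\widehat{u_n}=1$ on $[-\frac12,R]$ for all
large $N$.\\
If $T$ is a sup path attaining representation of $\R$, and $\mu$ is weakly
measurable with $\spec_T(\mu)\subset[0,\infty)$, then
$$\Bigl\|\sum_{n=0}^N\epsilon_nu_n*_T\mu\Bigr\|\leq Ac^2C\|\mu\|$$
for all $N$ and all signs, and $\sum_{n=0}^\infty u_n*_T\mu$ converges
unconditionally to $\mu$ in $M(\Sigma)$.
\label{analytic}
\end{thm}

\noindent{\bf Proof.}
The inequality is Theorem \ref{main} for
$\nu=A^{-1}\sum_{n=0}^N\epsilon_nu_n$. The space $M(\Sigma)$ is weakly
sequentially complete, and so contains no copy of $c_0$. In such a space, a
series whose signed partial sums are uniformly bounded converges
unconditionally \cite{bp}. Call the sum $\eta$. It is weakly measurable, as a
norm limit of weakly measurable measures.

Let $k\in L^1(\R)$ have $\supp(\widehat k)\subset[-R,R]$, where $R\geq1$. For
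large $N$, the transform of $k-\sum_{n=0}^Nk*u_n$ is supported in
$[-R,-\frac12]$, and so this function lies in $\cI(\mu)$ by (B). Letting
$N\to\infty$ gives $k*_T(\mu-\eta)=0$. Lemma \ref{smooth}, with $B=0$, now
shows that $\eta=\mu$.

\bigskip

For the dyadic kernels $h,m_0,m_1,\ldots$ of \cite[Section 4]{amss}, property
(ii) holds by construction, and (i) is the classical Littlewood-Paley
inequality for $H^1(\R)$. Weakly analytic measures have spectrum in
$[0,\infty)$ \cite[Proposition 1.7]{ams}, so Theorem \ref{analytic} recovers
\cite[Theorem 4.3]{amss}.

\end{document}
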